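\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\bS}{{\bf\Sigma}^0}
\newcommand{\bP}{{\bf\Pi}^0}
\newcommand{\bD}{{\bf\Delta}^0}
\newcommand{\lS}{{\it\Sigma}^0}
\newcommand{\lP}{{\it\Pi}^0}
\newcommand{\G}{{\bf\Gamma}}
\newcommand{\Gd}{\check{\bf\Gamma}}
\newcommand{\PU}{\mbox{\rm -PU}}
\newcommand{\re}{\mathord{\restriction}}
\newcommand{\head}[1]{\bigskip\noindent\underline{\bf #1}\par\nopagebreak\medskip}
\newcommand{\pt}{\medskip\noindent$\bullet$\ }
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A Short Construction of Complete $\omega$-Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Finkel and Lecomte showed that each class $\bS_\xi$ or $\bP_\xi$ has a complete $\omega$-power, as do certain other Wadge classes, and that recursive dictionaries suffice at every level of the hyperarithmetical hierarchy. We give a short proof of these results. The dictionary is read off a well-founded tree describing a Borel set, and its $\omega$-power is computed exactly. Neither Kuratowski's theorem nor an effective version of it is used. The proof covers every non-self-dual Wadge class of Borel sets closed under unions along $\bD_2$ partitions.
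\end{abstract}

\noindent{\bf Keywords.} $\omega$-power, Borel class, Wadge class, complete set, hyperarithmetical hierarchy.

\medskip\noindent{\bf Mathematics Subject Classification.} Primary: 03E15. Secondary: 54H05, 68Q45.

\section{Introduction.}

We work with the alphabet $2=\{0,1\}$. A \emph{dictionary} is a subset of the set $2^{<\omega}$ of finite words, and the set $2^\omega$ of infinite words carries the Cantor topology.

\begin{defi}
The \emph{$\omega$-power} of a dictionary $A$ is the set $A^\infty$ of words in $2^\omega$ having a factorization $a_0a_1\ldots$ with every $a_i$ in $A$.
\end{defi}

Regular and context-free $\omega$-languages are built from $\omega$-powers, and this led Niwi\'nski, Simonnet and Staiger to the following question (see the survey \cite{FL20a}).

\medskip
\centerline{How complicated can an $\omega$-power be, topologically?}
\medskip

An $\omega$-power is always analytic. Finkel found one which is not Borel \cite{Fin03}, a $\bP_n$-complete one for each finite $n\geq 1$ \cite{Fin01}, and a Borel one of infinite rank \cite{Fin04}. Finkel and Lecomte then settled the question for all Borel ranks \cite{FL07,FL09}. The next two statements are Theorems 1.2 and 1.3 of \cite{FL09}. The notation is explained in Sections 2 and 3.

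\begin{thm}\label{classical}
In each of the following cases there is $A\subseteq 2^{<\omega}$ such that $A^\infty$ is $\G$-complete.

\smallskip\noindent (a) $\G\neq\Gd$ is a Wadge class closed under finite unions, and for some $3\leq\xi<\omega_1$ we have $\bD_\xi(\G)\subseteq\G=\bD_3\PU(\G)\subseteq\bP_{\xi+1}$.

\smallskip\noindent (b) $\G=\bS_\xi$, where $1\leq\xi<\omega_1$.

\smallskip\noindent (c) $\G=\bP_\xi$, where $1\leq\xi<\omega_1$.

\smallskip\noindent (d) $\G=\check D_2(\bS_\xi)$, where $1\leq\xi<\omega_1$.

\smallskip\noindent (e) $\G=\check D_\eta(\bS_\xi)$, where $3\leq\xi<\omega_1$ and $\omega\leq\eta<\omega_1$ is indecomposable.
\end{thm}

\begin{thm}\label{effective}
Let $\beta\in 2^\omega$ and $1\leq\xi<\omega_1^\beta$. There are dictionaries $A$ and $A'$, recursive in $\beta$, with $A^\infty\in\lS_\xi(\beta)\setminus\bP_\xi$ and $(A')^\infty\in\lP_\xi(\beta)\setminus\bS_\xi$. In particular, for $1\leq\xi<\omega_1^{CK}$, both $\lS_\xi\setminus\bP_\xi$ and $\lP_\xi\setminus\bS_\xi$ contain the $\omega$-power of a recursive dictionary.
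\end{thm}

We prove both theorems in full. Apart from three easy cases with $\xi=1$, the first one follows from a more general statement.

\begin{thm}\label{general}
Let $\G\neq\Gd$ be a Wadge class of Borel sets with $\bD_2\PU(\G)\subseteq\G$. Then there is $A\subseteq 2^{<\omega}$ such that $A^\infty$ is $\G$-complete.
\end{thm}

The proof in \cite{FL09} starts from Kuratowski's level-by-level representation of Borel sets as one-to-one continuous images of closed sets. Following an idea of Arnold \cite{Arn83}, it turns this representation into an infinite transition system, whose states are written into counters over four letters. Words violating the counter pattern finitely often need their own analysis, and $\bS_2$ needs a separate construction. The effective result rests on an effective form of Kuratowski's theorem and on a series of uniform closure lemmas, which fill most of that paper. Later work treats one-counter dictionaries at finite ranks \cite{FL20b,DFL26} and differences of low rank \cite{FL24,Vis26}. We know of no other proof of Theorems \ref{classical} and \ref{effective}.

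We keep the general plan of \cite{FL09}: simulate a transition system on a family of compact sets, and control the set accepted from each state. The new point is that the state need not be written down. We replace $x\in 2^\omega$ by the list of its initial segments, so that a factor of the list knows where it begins and where it ends. \emph{The position of a cut is then the state.} Position $m$ stands for a finite set $F_m$ of subformulas of a Borel definition which remain to be checked. Since every such set comes back infinitely often, choosing the next state amounts to choosing where to cut.

Two ingredients are borrowed. The checking procedure (Lemma \ref{check}) is a form of the Hintikka set argument of infinitary logic (see \cite{Kei71}). The device of adding all incorrect prefixes to the dictionary, with blocks $10^n1$ and the exceptional point $10^\infty$, appears in Section 3 of Vishnikin's paper \cite{Vis26}, where it merges countably many given $\omega$-powers into one. Lemma \ref{fill} is an abstract form of it.

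\medskip
The plan is the following.

\pt Section 2 contains the construction and the proofs of Theorems \ref{general} and \ref{classical}.

\pt Section 3 contains three elementary lemmas on recursive trees.

\pt Section 4 deduces Theorem \ref{effective} from the same construction.

\section{Proof of Theorem \ref{classical}.}

\head{Basic facts and notation.}

\pt We write $s\prec\gamma$ if $s$ is an initial segment of $\gamma$, and $\gamma\re n$ for the initial segment of length $n$. We put $N_s:=\{\gamma\in 2^\omega\mid s\prec\gamma\}$ and $\neg S:=2^\omega\setminus S$. Both $\bS_0$ and $\bP_0$ denote the class of clopen sets. So, for every $\xi\geq 1$, the $\bS_\xi$ subsets of $2^\omega$ are the countable unions of sets in $\bigcup_{\eta<\xi}\bP_\eta$.

\pt A \emph{Wadge class} $\G$ consists of the continuous preimages, in zero-dimensional Polish spaces, of a single set. Any such set is called \emph{$\G$-complete}, and $\Gd$ is the class of complements. The class $\bD_\xi\PU(\G)$ consists of the sets $\bigcup_n(X_n\cap C_n)$, where $(X_n)$ is a countable partition of the space into $\bD_\xi$ sets and each $C_n$ is in $\G$. The class $\bD_\xi(\G)$, which we will not need, consists of the relatively $\bD_\xi$ subsets of sets in $\G$.

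An increasing sequence $(S_\theta)_{\theta<\eta}$ of $\bS_\xi$ sets determines the set of $x\in\bigcup_\theta S_\theta$ for which the least $\theta$ with $x\in S_\theta$ has parity opposite to that of $\eta$. These sets form the class $D_\eta(\bS_\xi)$. In particular $D_1(\bS_\xi)=\bS_\xi$.

\pt We use three standard facts about Wadge classes. Let $\G\neq\Gd$ be a Wadge class of Borel sets.

\begin{itemize}
\item[(W1)] A Borel set $B\subseteq 2^\omega$ which is not $\bS_\eta$, where $\eta\geq 1$, has every $\bP_\eta$ subset of $2^\omega$ among its continuous preimages. Every subset of $2^\omega$ in $\G\setminus\Gd$ is $\G$-complete (Wadge; see 21.14 and 22.10 in \cite{Kec95}).
\item[(W2)] Some subset of $2^\omega$ is $\G$-complete (see \cite{LS88}, or Corollary 5.2.5 in \cite{Lec10}).
\item[(W3)] For countable $\eta,\xi\geq 1$, $D_\eta(\bS_\xi)$ is a Wadge class different from its dual, and $\bS_\xi(2^\omega)\not\subseteq\bP_\xi$ (see 22.4 and 22.E in \cite{Kec95}).
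\end{itemize}

\pt A \emph{$\Sigma$-tree of rank $\xi\geq 1$} consists of a tree $T\subseteq\omega^{<\omega}$, an ordinal-valued map $\rho$ on $T$ with $\rho(\emptyset)=\xi$ and $\rho(tj)<\rho(t)$ for each child $tj\in T$ of $t$, and a clopen set $P_t\subseteq 2^\omega$ for each \emph{leaf}, i.e., each node with $\rho(t)=0$. The other nodes are \emph{union nodes} if their length is even, and \emph{intersection nodes} if it is odd. For them, $P_t$ is the union, respectively the intersection, of the sets $P_{tj}$ with $tj\in T$. The tree \emph{defines} $P_\emptyset$.

A \emph{$\Pi$-tree} is the same thing with the parities exchanged. Complementing the leaves and exchanging unions with intersections gives the \emph{dual} tree, whose sets are the $\neg P_t$.

By induction, $P_t$ is $\bS_{\rho(t)}$ at a union node and $\bP_{\rho(t)}$ at an intersection node. Conversely, every $\bS_\xi$ subset of $2^\omega$ is defined by a $\Sigma$-tree of rank $\xi$.

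\head{The construction.}

\pt Fix a $\Sigma$-tree or a $\Pi$-tree $T$. Let $T^-$ be $T\setminus\{\emptyset\}$ in the first case, and $T$ in the second. Put $F_0:=\{\emptyset\}$, and let $(F_m)_{m\geq 1}$ list the finite subsets of $T^-$, each of them infinitely often. We set
$$B_m:=\bigcap_{t\in F_m}P_t,\qquad\mbox{so that }B_0=P_\emptyset.$$
If $v\in 2^{<\omega}$ has length $n>m$, we write $m\to v$ when the following hold for each $t\in F_m$:
\begin{itemize}
\item[(i)] if $t$ is a leaf, then $N_v\subseteq P_t$;
\item[(ii)] if $t$ is a union node, then $F_n$ contains a child of $t$;
\item[(iii)] if $t$ is an intersection node, then $F_n$ contains $t$ and all its children $tj$ with $j\leq m$.
\end{itemize}

\begin{lem}\label{check}
A point $x\in 2^\omega$ is in $B_m$ if and only if there are integers $m=m_0<m_1<\ldots$ such that $m_k\to x\re m_{k+1}$ for each $k$.
\end{lem}

\pf Given such integers, put $F:=\bigcup_kF_{m_k}$. We show that $x\in P_t$ for each $t\in F$, by induction on $\rho(t)$. For a leaf this follows from (i). A union node in $F$ has a child in $F$, by (ii). An intersection node in $F$ belongs to $F_{m_k}$ for all large $k$, by (iii), so all its children are in $F$, by (iii) again. This completes the induction, and $x\in B_m$.

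Conversely, let $x\in B_m$. It is enough to find $n>m$ with $m\to x\re n$ and $x\in B_n$, since we can then iterate. For each union node in $F_m$, choose a child $s$ with $x\in P_s$. Let $G$ consist of these children, of the intersection nodes $t\in F_m$, and of their children $tj$ with $j\leq m$. Then $G$ is a finite subset of $T^-$, and $x\in P_s$ for each $s\in G$. Take $n>m$ with $F_n=G$, large enough that $N_{x\re n}\subseteq P_t$ for each leaf $t\in F_m$.\epf

\pt The next lemma lets us ignore all infinite words outside a suitable closed set.

\begin{lem}\label{fill}
Let $K\subseteq N_{10}$ be closed and nonempty. Let $D$ be a set of nonempty words such that $d\gamma\in K$ implies $\gamma\in K$, for all $d\in D$ and $\gamma\in 2^\omega$. Then the dictionary
$$A:=D\cup\{w\in 2^{<\omega}\mid N_w\cap K=\emptyset\}$$
satisfies $A^\infty=\neg K\cup D^\infty$.
\end{lem}

\pf Let $\gamma\notin K$. All long enough initial segments of $\gamma$ are in $A$, since $K$ is closed. Two consecutive tails of $\gamma$ cannot both begin with $10$, so one of them is outside $K$. Hence $\gamma=a\gamma'$ with $a\in A$ nonempty and $\gamma'\notin K$. Iterating, we get $\gamma\in A^\infty$. Clearly $D^\infty\subseteq A^\infty$ too.

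Now let $a_0a_1\ldots\in K$, with each $a_i$ in $A$. As $N_{a_0}$ meets $K$, we have $a_0\in D$, and so $a_1a_2\ldots\in K$. Inductively, each $a_i$ is in $D$.\epf

\pt We define the dictionary associated with $T$. For $v\in 2^{<\omega}$, let $b(v):=10^p1$, where $p$ is the integer with binary expansion $1v$. For $x\in 2^\omega$, $m\in\omega$ and $|v|>m$, we set
$$\begin{array}{rcl}
c_m(x)&:=&b(x\re(m+1))\ b(x\re(m+2))\ \ldots,\\[1mm]
w_m(v)&:=&b(v\re(m+1))\ b(v\re(m+2))\ \ldots\ b(v).
\end{array}$$
Since $b(u)\prec b(v)$ only when $u=v$, we have
\begin{equation}\label{parse}
w_l(v)\prec c_m(x)\ \Longleftrightarrow\ l=m\mbox{ and }v\prec x,
\end{equation}
and in this case $c_m(x)=w_m(v)\,c_{|v|}(x)$.

The map $c_m$ is continuous. It has a continuous left inverse $r_m:2^\omega\to 2^\omega$, given by
$$r_m(\gamma)(k)=1\ \Longleftrightarrow\ w_m(v)\prec\gamma\mbox{ for some }v\in 2^{m+k+1}\mbox{ with }v(k)=1.$$
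The sets $K_m:=c_m[2^\omega]$ are compact and pairwise disjoint, and $K_m\subseteq N_{10^{m+1}}$. So the first of the following two sets is closed:
$$K:=\{10^\infty\}\cup\bigcup_mK_m,\qquad D:=\{w_m(v)\mid m\to v\}.$$
Finally, we put $A:=D\cup\{w\in 2^{<\omega}\mid N_w\cap K=\emptyset\}$.

\begin{prop}\label{formula}
We have
$$A^\infty=\neg K\ \cup\ \bigcup_m\big(K_m\cap r_m^{-1}(B_m)\big).$$
In particular, $P_\emptyset=c_0^{-1}(A^\infty)$.
\end{prop}

\pf No word of $D$ is an initial segment of $10^\infty$. By (\ref{parse}), the initial segments of $c_m(x)$ lying in $D$ are the words $w_m(x\re n)$ with $m\to x\re n$, and removing such a word leaves $c_n(x)$. So Lemma \ref{fill} applies, and $A^\infty=\neg K\cup D^\infty$.

The same observation shows that $10^\infty\notin D^\infty$, and that $c_m(x)\in D^\infty$ exactly when there are $m=m_0<m_1<\ldots$ with $m_k\to x\re m_{k+1}$ for each $k$. By Lemma \ref{check}, this means that $x\in B_m$.\epf

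\head{Proof of Theorem \ref{general}.}

Let $B\subseteq 2^\omega$ be $\G$-complete, by (W2). If $B$ is $\emptyset$ or $2^\omega$, then it is already an $\omega$-power. Otherwise $\G$ contains the clopen sets. Let $\xi\geq 1$ be least with $B\in\bS_\xi$, and apply the construction to a $\Sigma$-tree of rank $\xi$ defining $B$.

Each $B_m$ is in $\G$. Indeed, $B_0=B$. If $t\neq\emptyset$, then $P_t\in\bP_{\rho(t\re 1)}$, since $t\re 1$ is a leaf or an intersection node and the nodes strictly below it have smaller rank. So for $m\geq 1$ the finite intersection $B_m$ is $\bP_\eta$ for some $\eta<\xi$. If $\eta=0$, then $B_m$ is clopen. If $\eta\geq 1$, then $B\notin\bS_\eta$, and $B_m\in\G$ by (W1).

The sets $\neg K$, $\{10^\infty\}$, $K_0$, $K_1,\ldots$ are open or closed, and they partition $2^\omega$. By Proposition \ref{formula}, $A^\infty$ agrees on them with $2^\omega$, $\emptyset$, $r_0^{-1}(B_0)$, $r_1^{-1}(B_1),\ldots$ respectively. Thus $A^\infty\in\bD_2\PU(\G)\subseteq\G$. It is $\G$-complete because $B=c_0^{-1}(A^\infty)$.\epf

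\head{Proof of Theorem \ref{classical}.}

\pt In case (a), Theorem \ref{general} applies because $\bD_2\PU(\G)\subseteq\bD_3\PU(\G)=\G$.

\pt Let $\xi\geq 2$ and $\eta\geq 1$. Let $(X_n)$ be a partition into $\bD_2$ sets, and let $C_n\in D_\eta(\bS_\xi)$ be determined by $(S^n_\theta)_{\theta<\eta}$. Then $\bigcup_n(X_n\cap C_n)$ is determined by the $\bS_\xi$ sets $S_\theta:=\bigcup_n(X_n\cap S^n_\theta)$, and its complement is $\bigcup_n(X_n\setminus C_n)$. Hence, by (W3), Theorem \ref{general} applies to $D_\eta(\bS_\xi)$ and to $\check D_\eta(\bS_\xi)$. This gives (e), and also (b), (c) and (d) for $\xi\geq 2$.

\pt Let $\xi=1$. By (W1), it is enough to find an $\omega$-power in $\G\setminus\Gd$. For (b), Lemma \ref{fill} with $K:=\{10^\infty\}$ and $D:=\emptyset$ gives $\neg\{10^\infty\}$. For (c), take $\{0\}^\infty=\{0^\infty\}$. These two examples are already in \cite{FL09}.

For (d), apply Lemma \ref{fill} to the nowhere dense closed set $K:=\{101,1001\}^\infty$ and $D:=\{101\}$. The $\omega$-power $\neg K\cup\{(101)^\infty\}$ is the union of an open set and a closed set, so it is in $\check D_2(\bS_1)$. It is dense, and it is not open since it omits the words $(101)^n(1001)^\infty$. So it is not the intersection of an open set and a closed set, i.e., it is not in $D_2(\bS_1)$.\epf

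\noindent{\bf Remark.} The second point gives more than (d) and (e): for all countable $\xi\geq 2$ and $\eta\geq 1$, both $D_\eta(\bS_\xi)$ and $\check D_\eta(\bS_\xi)$ have a complete $\omega$-power.

\section{Effective background.}

\head{Basic facts and notation.}

\pt Fix $\beta\in 2^\omega$ and $2\leq\xi<\omega_1^\beta$, where $\omega_1^\beta$ is the first ordinal not recursive in $\beta$. From now on, ``recursive'' means recursive in $\beta$. We fix a recursive wellordering of type $\xi+1$, and identify the ordinals up to $\xi$ with the integers naming them. Finite sets are given by explicit lists, and clopen sets by finite lists of words. A $\Sigma$-tree or $\Pi$-tree is \emph{recursive} if $T$, $\rho$ and the map $t\mapsto P_t$ on the leaves are recursive.

\pt We use the definition of the hyperarithmetical classes adopted in \cite{FL09}, which is Louveau's variant of 7B in \cite{Mos80}. A Borel code in $BC_1$ lists basic open sets, and denotes their union. For $\eta\geq 2$, a code in $BC_\eta$ is an index for a sequence of codes in $\bigcup_{1\leq\theta<\eta}BC_\theta$, and denotes the union of the complements of the sets they denote. The class $\lS_\eta(\beta)$ consists of the sets with a recursive code in $BC_\eta$, and $\lP_\eta(\beta)$ consists of their complements. For $\beta=0^\infty$ we get $\lS_\eta$, $\lP_\eta$ and $\omega_1^\beta=\omega_1^{CK}$.

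\head{Recursive trees.}

The first two lemmas are folklore. We prove them for completeness.

\begin{lem}\label{translate}
A recursive $\Sigma$-tree of rank $\xi$ defines a set in $\lS_\xi(\beta)$.
\end{lem}

\pf Put $Q_t:=P_t$ if $|t|$ is even, and $Q_t:=\neg P_t$ otherwise. Then $Q_t=\bigcup_{tj\in T}\neg Q_{tj}$ unless $t$ is a leaf. If $\rho(t)\leq 1$, then we can list basic open sets with union $Q_t$, uniformly in $t$; let $\gamma_t\in BC_1$ be this list. Kleene's Recursion Theorem (7A.2 in \cite{Mos80}) extends this to a recursive map $t\mapsto\gamma_t$ such that, for $\rho(t)\geq 2$, $\gamma_t$ is an index for the sequence $(\gamma_{tj})_j$. Here a fixed $BC_1$ code for $2^\omega$ replaces $\gamma_{tj}$ if $tj\notin T$. By induction on $\rho(t)$, $\gamma_t$ is in $BC_{\max(1,\rho(t))}$ and denotes $Q_t$.\epf

\begin{lem}\label{hard}
Some recursive $\Sigma$-tree of rank $\xi$ defines a set which is not $\bP_\xi$.
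\end{lem}

\pf Let $\theta:\omega\to\xi$ be recursive and take each value infinitely often. Let $T$ consist of the $t\in\omega^{<\omega}$ with $\theta(t(0))>\theta(t(1))>\ldots$, and put $\rho(\emptyset):=\xi$, $\rho(tj):=\theta(j)$. Each node $t$ then has infinitely many children of each rank below $\rho(t)$. Fix a recursive injection $e:T\to\omega$, and put $P_t:=\{x\in 2^\omega\mid x(e(t))=1\}$ for each leaf $t$.

Given $S\in\bS_\xi(2^\omega)$, we attach sets $S_t$ to the nodes, starting with $S_\emptyset:=S$. At a union node, write $S_t\in\bS_{\rho(t)}$ as a countable union of sets in classes $\bP_\eta$ with $\eta<\rho(t)$. Attach these sets to distinct children of the corresponding ranks, and attach $\emptyset$ to the other children. Proceed dually at an intersection node. The leaves receive clopen sets.

Define $f:2^\omega\to 2^\omega$ by letting $f(y)(i)=1$ exactly when $i=e(t)$ for a leaf $t$ with $y\in S_t$. Then $f$ is continuous, and $f^{-1}(P_t)=S_t$ by induction on $\rho(t)$. So every $\bS_\xi$ subset of $2^\omega$ is a continuous preimage of $P_\emptyset$, and $P_\emptyset\notin\bP_\xi$ by (W3).\epf

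The last lemma is the only closure property we need.

\begin{lem}\label{closure}
Let $T$ be a recursive $\Sigma$-tree of rank $\xi$. Suppose that we are given, recursively in $k$, an integer $m_k$, a finite set $G_k\subseteq T\setminus\{\emptyset\}$, and a sequence of clopen sets with intersection $L_k$. Then
$$\bigcup_k\Big(L_k\cap r_{m_k}^{-1}\Big(\bigcap_{t\in G_k}P_t\Big)\Big)\in\lS_\xi(\beta).$$
\end{lem}

\pf Put $\eta_k:=\max(\{1\}\cup\{\rho(t\re 1)\mid t\in G_k\})$, so that $\eta_k<\xi$. Let $H_k$ be obtained from $G_k$ by replacing each intersection node by all its children. This does not change the intersection of the corresponding sets, and each $s\in H_k$ is a leaf or a union node, with $\rho(s)<\eta_k$.

We build a new tree. Its root has rank $\xi$, and the $k$-th child of the root is an intersection node of rank $\eta_k$. Below this child we put the clopen sets defining $L_k$, as leaves. We also put there, for each $s\in H_k$, a copy of the subtree of $T$ with root $s$, in which each leaf label $C$ is replaced by the clopen set $r_{m_k}^{-1}(C)$. The latter can be computed from $m_k$ and $C$. We get a recursive $\Sigma$-tree of rank $\xi$ defining the set in question, and Lemma \ref{translate} applies.\epf

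\section{Proof of Theorem \ref{effective}.}

For $\xi=1$, the dictionaries used in (b) and (c) at the end of Section 2 are recursive, and their $\omega$-powers $\neg\{10^\infty\}$ and $\{0^\infty\}$ are as required. So let $\xi\geq 2$.

Let $T$ be the $\Sigma$-tree of Lemma \ref{hard} or its dual, and apply the construction of Section 2 with a recursive list $(F_m)$. Since $P_\emptyset=c_0^{-1}(A^\infty)$, the set $A^\infty$ is not $\bP_\xi$ in the first case, and not $\bS_\xi$ in the second.

\pt The dictionary $A$ is recursive. Indeed, the relation $m\to v$ is recursive, and $m$ and $v$ can be read from $w_m(v)$, so $D$ is recursive. Moreover, $N_w$ meets $K$ exactly when $w\prec 10^\infty$, or $w\prec w_m(v)$ for some $m<|w|$ and $v\in 2^{m+|w|}$.

Note also that $K_m=\bigcap_{n>m}\bigcup_{v\in 2^n}N_{w_m(v)}$. So the closed sets $K_m$, as well as $N_w$ and $\{10^\infty\}$, are given in the form required by Lemma \ref{closure}.

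\pt Assume that $T$ is a $\Sigma$-tree. By Proposition \ref{formula}, $A^\infty$ is the union of the following sets:
\begin{itemize}
\item[-] the sets $N_w$ disjoint from $K$;
\item[-] the sets $K_0\cap r_0^{-1}(P_t)$, where $t$ is a child of the root;
\item[-] the sets $K_m\cap r_m^{-1}\big(\bigcap_{t\in F_m}P_t\big)$, where $m\geq 1$.
\end{itemize}
The root is not in $F_m$ if $m\geq 1$. So Lemma \ref{closure} gives $A^\infty\in\lS_\xi(\beta)$.

\pt Assume that $T$ is a $\Pi$-tree. By Proposition \ref{formula},
$$\neg A^\infty=\{10^\infty\}\ \cup\ \bigcup_m\ \bigcup_{t\in F_m}\big(K_m\cap r_m^{-1}(\neg P_t)\big).$$
As $\neg P_\emptyset$ is the union of the sets $\neg P_s$ over the children $s$ of the root, each term with $t=\emptyset$ splits into terms of the same form with $t\neq\emptyset$. The sets $\neg P_t$ are those of the dual tree, which is a recursive $\Sigma$-tree of rank $\xi$. Lemma \ref{closure} gives $\neg A^\infty\in\lS_\xi(\beta)$, i.e., $A^\infty\in\lP_\xi(\beta)$.\epf

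\end{document}
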